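# On the existence of degenerate vortex multibreathers in zigzag and related Klein–Gordon models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all four-site multibreathers of the zigzag Klein–Gordon (KG) chain near the anti-continuum limit, at every energy. It has been stated that, at small energy, only configurations with phase differences $0$ or $\pi$ can be continued. We prove this at all energies for negative coupling $\epsilon$. For $\epsilon>0$ we show that it has exactly two exceptions, the symmetric vortices. Each generates two branches, which are analytic in $\epsilon^{1/4}$ and not differentiable at $\epsilon=0$. In total there are 8 multibreathers for $\epsilon<0$ and 14 for $\epsilon>0$. We then treat the more degenerate chain with first and third neighbour interactions, for which the nonexistence of vortices was conjectured. At every energy it has exactly 12 four-site multibreathers, and four of them are vortices. The proofs use a variational Lyapunov–Schmidt decomposition of the KG equation itself, with no discrete nonlinear Schrödinger (dNLS) approximation.

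## 1. Introduction

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. They occur in Josephson arrays, micromechanical cantilevers and many other systems [1]. Much of their rigorous theory starts from the anti-continuum limit [2, 3], where a few uncoupled oscillators move with a common frequency and fill a resonant torus with periodic orbits. The problem is to decide which orbits survive a small coupling. With nearest-neighbour interactions, adjacent excited sites must be in phase or out of phase [4]. Longer interactions allow *phase-shift* multibreathers [5], the one-dimensional counterparts of discrete vortices [6].

We consider the KG Hamiltonian
$$
\mathscr H=\sum_{j\in\mathbb Z}\Big(\frac{y_j^2}2+\frac{u_j^2}2+\frac{u_j^4}4\Big)+\frac\epsilon2\sum_{j\in\mathbb Z}\big[(u_{j+1}-u_j)^2+k_2(u_{j+2}-u_j)^2+k_3(u_{j+3}-u_j)^2\big] \tag{1}
$$
in two cases. The choice $(k_2,k_3)=(1,0)$ is the zigzag model $\mathscr H_{110}$. The choice $(k_2,k_3)=(0,1)$ is the model $\mathscr H_{101}$, in which four consecutive sites interact like a cell of the square lattice.

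Fix a frequency $\gamma>1$, rescale time by $\gamma$, and put $u=\gamma v$. The periodic orbits of frequency $\gamma$ are the solutions $v\in X_2:=H^2(\mathbb R/2\pi\mathbb Z;\ell^2)$ of
$$
v''+\mu v+v^3=\delta Av,\qquad \delta=\epsilon/\gamma^2,\quad \mu=\mu_0+4\delta,\quad \mu_0=\gamma^{-2}, \tag{2}
$$
where $(Av)_j=v_{j+1}+v_{j-1}+k_2(v_{j+2}+v_{j-2})+k_3(v_{j+3}+v_{j-3})$.

For $0<\mu<1$, let $x$ be the even solution of $x''+\mu x+x^3=0$ with minimal period $2\pi$ and $x(0)>0$. The four-site resonant torus consists of
$$
\bar v_j(\theta)=\begin{cases}x_j:=x(\cdot+\theta_j),& j\in S=\{1,2,3,4\},\\ 0,& j\notin S.\end{cases} \tag{3}
$$
As $\gamma$ ranges over $(1,\infty)$, the energy of the unperturbed torus takes every positive value. Modulo time shifts, an orbit (3) is described by its phase differences $\boldsymbol\varphi\in\mathbb T^3$, where $\varphi_j=\theta_{j+1}-\theta_j$. The eight points of $\{0,\pi\}^3$ are called *standard*.

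The candidates for continuation are the critical points of the averaged coupling [7]. In both models they are degenerate [8]. For $\mathscr H_{110}$ they include the families
$$
F_1:(\varphi,\pi,-\varphi),\qquad F_2:(\varphi,\pi,\pi+\varphi), \tag{4}
$$
which cross at the *symmetric vortices* $\pm\Phi_{110}=\pm(\frac\pi2,\pi,-\frac\pi2)$. For $\mathscr H_{101}$ they include
$$
F_1:(\varphi,\varphi,\pi-\varphi),\quad F_2:(\varphi,\pi-\varphi,\varphi),\quad F_3:(\varphi,\pi-\varphi,\pi-\varphi), \tag{5}
$$
which cross at $\pm\Phi_{101}=\pm(\frac\pi2,\frac\pi2,\frac\pi2)$. The other nonstandard points of these families are the *asymmetric vortices*.

Penati, Koukouloyannis, Sansottera, Kevrekidis and Paleari [8] studied the zigzag model through its dNLS approximation. Their Theorems 1.1 and 3.2 state that no vortex, symmetric or asymmetric, can be continued if the energy is below a threshold that depends on $\varphi$. They conjectured nonexistence for $\mathscr H_{101}$ as well, on the basis of the dNLS result in [9]. A normal form theory for degenerate orbits was later developed in [10]. It was applied in [11] to finite zigzag dNLS chains, where again only standard configurations were retained.

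We solve the continuation problem for both KG models, with no restriction on the energy.

**Theorem 1.1.** *Consider $\mathscr H_{110}$ and any $\gamma>1$. There are a neighbourhood $\mathcal U\subset X_2$ of the unperturbed torus and $\epsilon^*>0$ such that, for $0<|\epsilon|<\epsilon^*$, the solutions of (2) in $\mathcal U$ are, up to time shifts, exactly the following:*

1. *eight standard multibreathers, one for each point of $\{0,\pi\}^3$;*
2. *if $\epsilon>0$, four vortices, two converging to $\Phi_{110}$ and two to $-\Phi_{110}$ as $\epsilon\to0$;*
3. *if $\epsilon>0$, two phase-shift multibreathers converging to $(\pi,0,\pi)$.*

**Theorem 1.2.** *Consider $\mathscr H_{101}$ and any $\gamma>1$. There are $\mathcal U$ and $\epsilon^*$ such that, for $0<|\epsilon|<\epsilon^*$, equation (2) has exactly twelve solutions in $\mathcal U$ up to time shifts. Eight are standard. The other four are vortices, two converging to $\Phi_{101}$ and two to $-\Phi_{101}$.*

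Theorem 1.1 extends the nonexistence of asymmetric vortices to all energies, uniformly along the families. It also shows that the statement of [8] fails at the symmetric vortices when $\epsilon>0$, however small the energy. The reason is explained in Section 3.2. Theorem 1.2 proves the conjecture of [8] for asymmetric vortices and disproves it for symmetric ones. The existence of the standard solutions is classical [2, 12].

Section 2 solves the persistence conditions at arbitrary energy. Section 3 contains the reduction, sharper forms of the two theorems and their proofs. These rely on two sign conditions, established in Section 4. Section 5 lists some open problems.

## 2. The persistence conditions at arbitrary energy

Throughout, $n$ runs over the odd positive integers and $\chi_n=(-1)^{(n-1)/2}$. We use the scalar product $\langle f,g\rangle=\frac1\pi\int_0^{2\pi}fg\,d\tau$, summed over the sites for lattice functions. Angles are taken modulo $2\pi$.

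### 2.1. The uncoupled oscillator

Let $k$ be the elliptic modulus, $q$ the nome and $\kappa=2K(k)/\pi$. The differential equation and the Fourier series of $\operatorname{cn}$ [13] give
$$
x(\tau)=\sqrt2\,k\kappa\operatorname{cn}(\kappa\tau)=\sum_n a_n\cos n\tau,\qquad a_n=\frac{4\sqrt2\,q^{n/2}}{1+q^n},\qquad \mu=\kappa^2(1-2k^2). \tag{6}
$$
We also use Jacobi's series [13]
$$
\kappa^2=1+8\sum_{l\ge1}\frac{l\,q^l}{1+(-q)^l},\qquad k^2\kappa^2=16\sum_n\frac{nq^n}{1-q^{2n}}. \tag{7}
$$
They show that, for $l\ge1$, the coefficient of $q^l$ in $\mu$ is $24(-1)^l$ times the sum of the odd divisors of $l$. Equivalently,
$$
1-\mu=24\sum_n\frac{nq^n}{1+q^n}. \tag{8}
$$
The range $0<\mu<1$ corresponds to $0<k^2<\frac12$. Hence, at every energy, $q<e^{-\pi}<0.0433$. Moreover $\kappa^2<1.4$, because $K(1/\sqrt2)=1.8540\ldots$

Put $\Sigma_l=\sum_{n\ge3}n^lq^{n-1}$. Then $\Sigma_2<\min(9.1q^2,\,0.017)$, $\Sigma_3<0.052$ and $\Sigma_4<0.155$. Since $a_n\le(1+q)q^{(n-1)/2}a_1$, we obtain
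$$
\sum_{n\ge3}n^2a_n^2<0.02\,a_1^2,\qquad \sum_{n\ge3}n^4a_n^2<0.17\,a_1^2. \tag{9}
$$

Define
$$
C(\varphi)=\sum_n a_n^2\cos n\varphi,\qquad D(\varphi)=\sum_n\frac{a_n^2\cos n\varphi}{n^2-\mu},\qquad E(\varphi)=\sum_n\frac{a_n^2\cos n\varphi}{(n^2-\mu)^2}.
$$
These functions are even and change sign under a shift by $\pi$. We also set $M=-C'$ and
$$
\Psi(s,t,b)=4\sum_n\chi_na_n^2\sin ns\,\sin nt\,\sin nb,
$$
$$
I=\sum_n n^2a_n^2,\quad J=\sum_n n^4a_n^2,\quad m=\sum_n\chi_nn^3a_n^2,\quad d_1=-D'(\tfrac\pi2),\quad d_2=-E'(\tfrac\pi2).
$$

**Lemma 2.1.** *For every $\mu\in(0,1)$ the following hold.*

(a) *The only critical points of $D$ and $E$ are $0$ and $\pi$, and they are nondegenerate. Moreover $d_1,d_2>0$ and $D''(0)<0$.*

(b) *$M(\varphi')=M(\varphi)$ if and only if $\varphi'\in\{\varphi,\pi-\varphi\}$. If $\varphi\ne0,\pi$, then $|M(2\varphi)|<2|M(\varphi)|$.*

(c) *$m>0$, and $\partial_t\partial_b\Psi(s,0,0)\neq0$ whenever $\sin s\ne0$.*

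**Proof.** Consider the Fourier series of $-D'(\varphi)$, $-E'(\varphi)$, $-M''(\varphi)$ and $\partial_t\partial_b\Psi(\varphi,0,0)$. By (9) and $|\sin n\varphi|\le n|\sin\varphi|$, the first harmonic dominates in each. So each function equals $\sin\varphi$ times a positive smooth function. This gives (a) and (c).

It also shows that $M$ is strictly concave on $[0,\pi]$. Since $M$ is odd and $M(\pi-\varphi)=M(\varphi)$, it increases strictly on $[-\frac\pi2,\frac\pi2]$, and $0\le M(2\varphi)<2M(\varphi)$ on $(0,\frac\pi2]$. Part (b) follows by symmetry. $\square$

Up to a constant factor and an additive constant, the averaged coupling is
$$
W_1=-\tfrac12\langle\bar v,A\bar v\rangle=-\sum C(\theta_i-\theta_j),
$$
where the sum runs over the bonds inside $S$. The persistence conditions are $\nabla W_1=0$. The solutions listed below appear in [8]. We need to know that there are no others at any energy.

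### 2.2. The zigzag system

**Proposition 2.1.** *For $\mathscr H_{110}$, the critical set of $W_1$ consists of the families (4) and the points $(0,0,0)$, $(0,0,\pi)$, $(\pi,0,0)$, $(\pi,0,\pi)$. The first three points are nondegenerate. On the families, away from $\pm\Phi_{110}$, the Hessian has rank two.*

**Proof.** The conditions are
$$
M(\varphi_1)+M(\varphi_1+\varphi_2)=0,\qquad M(\varphi_3)+M(\varphi_2+\varphi_3)=0,\qquad M(\varphi_2)=M(\varphi_1)+M(\varphi_3).
$$
We use Lemma 2.1(b) repeatedly. If $\varphi_2=\pi$, they reduce to $M(\varphi_3)=M(-\varphi_1)$, which gives (4).

Otherwise the first two give $\varphi_2=-2\varphi_1=-2\varphi_3$. If $\varphi_3=\varphi_1+\pi$, the third gives $M(\varphi_2)=0$, so $\varphi_2=0$. If $\varphi_3=\varphi_1$, it gives $M(2\varphi_1)=-2M(\varphi_1)$, so $\varphi_1\in\{0,\pi\}$. We obtain the four listed points.

At these points use the coordinates $\theta=(\theta_1,-b,b,\theta_4)$. The Hessian in $(\theta_1,\theta_4,b)$ is
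$$
2I\operatorname{diag}(\cos\theta_1,\ \cos\theta_4,\ 2+\cos\theta_1+\cos\theta_4).
$$
It is singular only at $(\pi,0,\pi)$, a degeneracy noticed for the dNLS model in [11].

Near the families use
$$
\theta=\big(-\tfrac\pi2+s+t,\ -b,\ \pi+b,\ \tfrac\pi2+s-t\big),\qquad \boldsymbol\varphi=\Phi_{110}+(-s-t-b,\ 2b,\ s-t-b). \tag{10}
$$
Then $F_1$ is the $s$-axis and $F_2$ is the $t$-axis. We have $x_2+x_3=2\sum a_n\sin nb\sin n\tau$, and the coefficient of $\sin n\tau$ in $x_1+x_4$ is $-2\chi_na_n\sin ns\sin nt$. Therefore
$$
W_1=-\langle x_2,x_3\rangle-\langle x_1+x_4,x_2+x_3\rangle=C(2b)+\Psi(s,t,b). \tag{11}
$$
The rank statement follows from Lemma 2.1(c) and the symmetry of $\Psi$ in its arguments. $\square$

### 2.3. The $\mathscr H_{101}$ system

**Proposition 2.2.** *For $\mathscr H_{101}$, the critical set of $W_1$ consists of the families (5) and the nondegenerate points $(0,0,0)$ and $(\pi,\pi,\pi)$. On the families, away from $\pm\Phi_{101}$, the Hessian has rank two.*

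**Proof.** With $\varphi_4=-\varphi_1-\varphi_2-\varphi_3$, the conditions are $M(\varphi_1)=\dots=M(\varphi_4)$. So each $\varphi_j$ equals $\varphi$ or $\pi-\varphi$, for some $\varphi$.

Two values of each kind give (5). Four equal values give $4\varphi=0$, and three equal values give $\varphi=\pm\frac\pi2$. At the two isolated points the Hessian is $\pm I(\mathrm{Id}+\mathbf 1\mathbf 1^T)$, which is invertible.

Near the families use
$$
\theta=\big(-s,\ \tfrac\pi2+b-t,\ \pi+s,\ \tfrac{3\pi}2+b+t\big),\qquad \boldsymbol\varphi=\Phi_{101}+(b+s-t,\ s+t-b,\ b-s+t). \tag{12}
$$
The families $F_1,F_2,F_3$ are the $s$-, $b$- and $t$-axes respectively. Moreover $W_1=-\langle x_1+x_3,x_2+x_4\rangle=\Psi(s,t,b)$, so Lemma 2.1(c) applies again. $\square$

## 3. The KG models at small coupling

We keep $\mu$ as a parameter close to $\mu_0$ and substitute $\mu=\mu_0+4\delta$ at the end. All estimates are uniform in $\mu$. The symbol "const" denotes terms independent of the phases.

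### 3.1. The Lyapunov–Schmidt decomposition

Since $0<\mu<1$, the operator $\partial_\tau^2+\mu$ has an inverse $G_0$ on $2\pi$-periodic functions.

The oscillation of amplitude $\rho$ has period $4\int_0^{\pi/2}\big(\mu+\frac12\rho^2(1+\sin^2\vartheta)\big)^{-1/2}d\vartheta$, whose derivative in $\rho$ is negative. Hence the periodic kernel of
$$
L=\partial_\tau^2+\mu+3x^2
$$
is spanned by $x'$. Let $G$ be the inverse of $L$ on $(x')^\perp$, extended by $Gx'=0$. For $j\in S$, let $G_j$ be $G$ conjugated by the time shift $\theta_j$. For $j\notin S$, let $G_j=G_0$. Note that $G_j$ is $\pi$-periodic in $\theta_j$, and that
$$
\langle x_i,G_0x_j\rangle=-D(\theta_i-\theta_j),\qquad \langle G_0x_i,G_0x_j\rangle=E(\theta_i-\theta_j). \tag{13}
$$

The next lemma is a version of the effective action method [3, 7].

**Lemma 3.1.** *There are a neighbourhood $\mathcal U$ of the torus and a real analytic function $\mathcal W(\boldsymbol\varphi;\mu,\delta)$ with the following properties.*

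*For small $\delta\ne0$, the solutions of (2) in $\mathcal U$, modulo time shifts, correspond bijectively to the critical points of $\mathcal W$ on $\mathbb T^3$. They have the form $\bar v(\theta)+w$, where $w=O(\delta)$ is analytic in $(\theta,\mu,\delta)$.*

*The function $\mathcal W$ is invariant under $\boldsymbol\varphi\mapsto-\boldsymbol\varphi$ and under $\varphi_1\leftrightarrow\varphi_3$. With $f=A\bar v$ and $w^1_j=G_jf_j$, it has the expansion*
$$
\mathcal W=W_1+\delta W_2+\delta^2W_3+O(\delta^3),
$$
$$
W_2=-\tfrac12\sum_j\langle f_j,G_jf_j\rangle,\qquad W_3=-\tfrac12\langle w^1,Aw^1\rangle+\sum_{j\in S}\langle x_j,(w^1_j)^3\rangle. \tag{14}
$$

**Proof.** Equation (2) is the Euler–Lagrange equation of
$$
\mathscr S(v)=\sum_j\Big(-\tfrac12\|v_j'\|^2+\tfrac\mu2\|v_j\|^2+\tfrac14\|v_j^2\|^2\Big)-\tfrac\delta2\langle v,Av\rangle .
$$
In a tubular neighbourhood of the torus, each $v$ is uniquely written as $\bar v(\theta)+w$, with $w$ small and $\langle w_j,x_j'\rangle=0$ for $j\in S$. For such $w$ and for $c\in\mathbb R^4$, consider
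$$
(v''+\mu v+v^3-\delta Av)_j=\begin{cases}c_jx_j',&j\in S,\\0,&j\notin S.\end{cases}
$$
At $(w,c,\delta)=0$, the linearization in $(w,c)$ is an isomorphism onto $L^2(\mathbb R/2\pi\mathbb Z;\ell^2)$. The analytic implicit function theorem and the compactness of $\mathbb T^4$ give a unique small solution. It satisfies $w=\delta w^1+O(\delta^2)$.

Differentiating the constraints, we find
$$
\partial_{\theta_j}\mathscr S(\bar v+w)=c_j\big(\|x'\|^2-\langle x_j'',w_j\rangle\big).
$$
So $c=0$ exactly at the critical points of $\theta\mapsto\mathscr S(\bar v+w)$. Define $\mathcal W$ by $\mathscr S(\bar v+w)=\mathscr S(\bar v)|_{\delta=0}+\delta\mathcal W$. The first term on the right does not depend on $\theta$.

Since $w$ is critical under the constraints, replacing it by $\delta w^1$ changes $\mathscr S$ by $O(\delta^4)$. Expanding $\mathscr S(\bar v+\delta w^1)$ gives (14).

By uniqueness, the construction commutes with time shifts, with time reversal and with the reflection $j\mapsto5-j$. This gives the invariance properties. $\square$

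The standard points are the fixed points of $\boldsymbol\varphi\mapsto-\boldsymbol\varphi$, so they are critical for every $\delta$. Every other critical point gives a solution that is not even about any instant of time.

### 3.2. Quantitative form of the main results

Put $g_\varphi=x(\cdot+\varphi)+x(\cdot-\varphi)$ and $B=G_0+2G$. The coefficient $W_2$ will be expressed through
$$
Q(\varphi)=\langle g_\varphi,Gg_\varphi\rangle,\qquad R(\varphi)=\langle g_\varphi,Bg_\varphi\rangle .
$$
We have $g_\varphi=2p_\varphi\cos\varphi$ and $\partial_\varphi g_\varphi=-2r_\varphi\sin\varphi$, where
$$
p_\varphi=\sum_n a_n\frac{\cos n\varphi}{\cos\varphi}\cos n\tau,\qquad r_\varphi=\sum_n na_n\frac{\sin n\varphi}{\sin\varphi}\cos n\tau ,
$$
and the quotients are extended by continuity. Set $\nu(\varphi)=\langle p_\varphi,Gr_\varphi\rangle$ and $\alpha(\varphi)=-\langle p_\varphi,Br_\varphi\rangle$. Then
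$$
Q'(\varphi)=-4\nu(\varphi)\sin2\varphi,\qquad R'(\varphi)=4\alpha(\varphi)\sin2\varphi. \tag{15}
$$

**Proposition 3.1.** *For all $\mu\in(0,1)$ and all $\varphi$, we have $\nu(\varphi)>0$ and $\alpha(\varphi)>0$.*

The proof is deferred to Section 4. In particular, the constants
$$
\nu_*=\nu(\tfrac\pi2),\qquad\alpha_*=\alpha(\tfrac\pi2),\qquad\beta=2\nu(0)-D''(0)
$$
are positive. By Lemma 3.1, Theorems 1.1 and 1.2 follow from the next two statements, in which all constants are evaluated at $\mu_0$.

**Theorem 3.1.** *For $\mathscr H_{110}$ and small $\delta<0$, all critical points of $\mathcal W$ are standard. For small $\delta>0$ there are exactly six others. Two are analytic in $\delta^{1/4}$ and satisfy*
$$
\boldsymbol\varphi=\Phi_{110}\pm t_*\delta^{1/4}(1,0,1)+s_*\delta^{1/2}(1,0,-1)+O(\delta^{3/4}),\qquad s_*=\frac{\sqrt{2I\nu_*}}m,\quad t_*^2=\frac{d_1}{2m}\sqrt{\frac I{2\nu_*}}. \tag{16}
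$$
*Two are the negatives of these. The last two are analytic in $\delta^{1/2}$ and satisfy*
$$
\boldsymbol\varphi=(\pi,0,\pi)\pm\sqrt{\beta\delta/J}\,(-1,2,-1)+O(\delta). \tag{17}
$$

**Theorem 3.2.** *For $\mathscr H_{101}$ and small $\delta\ne0$, the function $\mathcal W$ has exactly four nonstandard critical points, all analytic in $\delta$. Two satisfy*
$$
\boldsymbol\varphi=\Phi_{101}+\delta\Big(\frac{\alpha_*}m\pm\Delta,\ -\frac{\alpha_*}m-\frac{d_2}{2\alpha_*},\ \frac{\alpha_*}m\mp\Delta\Big)+O(\delta^2),\qquad \Delta^2=\frac{d_2^2}{4\alpha_*^2}+\frac{2d_2}m, \tag{18}
$$
*and the other two are their negatives.*

We compare these statements with earlier work.

- In [8], nonexistence is deduced from the unsolvability of a linearized bifurcation equation, following [6, Proposition 2.10]. That criterion concerns a family of first-order solutions whose dimension equals that of the kernel of the Hessian. At $\pm\Phi_{110}$ the kernel is two-dimensional, while the solutions form two crossing curves, so the criterion does not apply. The equation $z^2-\epsilon=0$ shows that an unsolvable linearization alone does not exclude solutions.

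- Restricting $\mathscr S$ to the harmonics $\cos\tau$ and $\sin\tau$ gives the stationary dNLS equation. There $a_n=0$ for $n\ge3$ and $G\cos\tau=\cos\tau/(2-2\mu)$. Lemma 2.1 and the inequality $\nu>0$ are then immediate, and the proof of Theorem 3.1 applies unchanged. So the zigzag dNLS model also has the vortices (16). They are not differentiable at $\epsilon=0$, which is consistent with the $C^1$ nonexistence result [8, Theorem 4.1].

- In the same dNLS setting $\alpha\equiv0$, and (18) becomes singular. The vortices of $\mathscr H_{101}$ are therefore due to the higher harmonics, and there is no conflict with [9]. The possibility that such corrections matter was left open in [8, Section 3.6].

### 3.3. Continuation along the families

As $\delta\to0$, critical points of $\mathcal W$ can accumulate only on the critical set of $W_1$, which is compact. It is thus enough to count them in a small, $\delta$-independent neighbourhood of each point of that set.

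Near a nondegenerate point there is exactly one, by the implicit function theorem. For the regular points of the families we use the following form of the criterion in [6].

**Lemma 3.2.** *Let $\Gamma$ be one of the families, and let $P\in\Gamma$ be a point where the Hessian of $W_1$ has rank two. Put $l=3$ if $\nabla W_2\equiv0$ on $\Gamma$ for all $\mu$, and $l=2$ otherwise. Let $\delta\neq0$ be small.*

*If $P$ is not critical for $W_l|_\Gamma$, then $\mathcal W$ has no critical point near $P$. If $P$ is a nondegenerate critical point of $W_l|_\Gamma$, then $\mathcal W$ has exactly one.*

**Proof.** Choose coordinates $(\varphi,y)\in\mathbb R\times\mathbb R^2$ with $\Gamma=\{y=0\}$. The matrix $\partial_y^2W_1(P)$ is invertible, and $\partial_y\mathcal W(\varphi,0)=O(\delta^{l-1})$. So $\partial_y\mathcal W=0$ has a unique local solution $y(\varphi)=O(\delta^{l-1})$. It satisfies
$$
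\mathcal W(\varphi,y(\varphi))=\mathcal W(\varphi,0)+O(\delta^{2l-2})=\text{const}+\delta^{l-1}\big[W_l(\varphi,0)+O(\delta)\big].
$$
The remainder is analytic and may be differentiated, which gives both claims. $\square$

### 3.4. Proof of Theorem 3.1

For the zigzag model, the nonzero components of $f=A\bar v$ are
$$
f_{-1}=x_1,\quad f_0=x_1+x_2,\quad f_1=f_4=x_2+x_3,\quad f_5=x_3+x_4,\quad f_6=x_4,
$$
$$
f_2=x_1+x_3+x_4,\qquad f_3=x_1+x_2+x_4 .
$$
By (13) and (14),
$$
W_2=\text{const}+D(\varphi_1)+D(\varphi_3)-\tfrac12\sum_{j\in S}\langle f_j,G_jf_j\rangle. \tag{19}
$$

#### 3.4.1. The two families

On both families we may take $\theta_2=0$ and $\theta_3=\pi$. Then $f_1=f_4=0$ and $G_2=G_3=G$. With $g=x_1+x_4$, we have $f_2=g-x$ and $f_3=g+x$. The last term of (19) is therefore $\text{const}-\langle g,Gg\rangle$.

On $F_1$ we have $g=0$. On $F_2$ we have $g=g_\varphi$ and $D(\varphi_1)+D(\varphi_3)=0$. Hence
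$$
W_2|_{F_1}=\text{const}+2D(\varphi),\qquad W_2|_{F_2}=\text{const}-Q(\varphi). \tag{20}
$$
Exclude $\varphi=\pm\frac\pi2$ for the moment. By Lemma 2.1(a), (15) and Proposition 3.1, these two functions are critical only at $\varphi=0,\pi$, where they are nondegenerate. By Lemma 3.2, the only critical points of $\mathcal W$ near these parts of the families are the standard ones.

#### 3.4.2. The symmetric vortices

By time reversal it suffices to treat $\Phi_{110}$, the origin in the coordinates (10). The symmetry $\boldsymbol\varphi\mapsto-(\varphi_3,\varphi_2,\varphi_1)$ reads $(s,t,b)\mapsto(s,-t,-b)$.

By (11), $\partial_b^2W_1(0)=-4I\neq0$. So $\partial_b\mathcal W=0$ has a unique local solution $b(s,t,\delta)$, analytic and odd in $t$. At $\delta=0$ it vanishes on both axes. Since $\Psi=stb\,(4m+\dots)$, it follows that
$$
b(s,t,0)=st\,(m/I+\dots).
$$

The function $Z=\mathcal W(s,t,b(s,t,\delta))$ is even in $t$, hence analytic in $s$ and $T=t^2$. Substitution in (11) gives
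$$
Z=C(0)+s^2T\,h(s,T)+\delta Z_2(s,T,\delta),\qquad h_0:=h(0,0)=2m^2/I,
$$
with $h$ and $Z_2$ analytic.

Because $\partial_bW_1=0$ at $b(s,t,0)$, we have $Z_2(s,T,0)=W_2(s,t,b(s,t,0))$. On the axes, (20) and (15) give
$$
Z_2(s,0,0)=\text{const}+2D(\tfrac\pi2-s)=\text{const}+2d_1s+O(s^2),
$$
$$
Z_2(0,T,0)=\text{const}-Q(\tfrac\pi2-t)=\text{const}-4\nu_*T+O(T^2).
$$
The equations $\partial_sZ=\partial_tZ=0$ thus take the form
$$
sT\,(h_0+o(1))+\delta\,(d_1+o(1))=0,\qquad t\,\big[s^2(h_0+o(1))-\delta\,(4\nu_*+o(1))\big]=0. \tag{21}
$$
Here each $o(1)$ is an analytic function of $(s,T,\delta)$ that vanishes at the origin.

Let $\delta\ne0$. The first equation excludes $t=0$. The second then has no small solution if $\delta<0$.

If $\delta>0$, put $s=\sqrt\delta\,\hat s$ and $T=\sqrt\delta\,\hat T$. After removing the factor $t$ and dividing by $\delta$, system (21) is analytic in $(\hat s,\hat T,\sqrt\delta)$. At $\delta=0$ it reduces to
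$$
h_0\hat s\hat T+d_1=0,\qquad h_0\hat s^2=4\nu_* .
$$
By (21), every small solution rescales to a point close to a root of this system. Since $T>0$, that root is $(\hat s,\hat T)=(-s_*,t_*^2)$. The Jacobian there is $-2h_0^2s_*^2\ne0$, so the root has a unique continuation, analytic in $\sqrt\delta$.

The two signs of $t=\pm\sqrt T$ give exactly two critical points. They have $b=O(\delta^{3/4})$, and (10) yields (16).

#### 3.4.3. The configuration $(\pi,0,\pi)$

Use $\theta=(\pi+s,-b,b,\pi+t)$. Then
$$
W_1=-C(2b)+C(s+b)+C(s-b)+C(t+b)+C(t-b).
$$
For small $b$, the point $s=t=0$ is a nondegenerate critical point in $(s,t)$. Eliminating $(s,t)=O(\delta)$ leaves
$$
Z(b)=4C(b)-C(2b)+\delta W_2(0,0,b)+O(\delta^2),
$$
which is even by time reversal. Its leading part is $\text{const}-\frac12Jb^4+O(b^6)$.

At $s=t=0$ we have $f_1=f_4=g_b$ and $G_1=G_4=G$. After the time shifts that turn $G_2$ and $G_3$ into $G$, the functions $f_2$ and $f_3$ become $z_b$ and $z_{-b}$, where
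$$
z_b=x(\cdot+2b)-2x(\cdot+b)=-x+b^2x''+O(b^3).
$$
Since $p_0=x$ and $r_0=-x''$, we get $\langle z_{\pm b},Gz_{\pm b}\rangle=\text{const}+2\nu(0)b^2+O(b^3)$. By (15), $Q(b)=\text{const}-4\nu(0)b^2+O(b^4)$. Finally, $D(\varphi_1)+D(\varphi_3)=-2D(b)$. Formula (19) and evenness give
$$
W_2(0,0,b)=\text{const}+\beta b^2+O(b^4).
$$

Consequently $Z'(b)/(2b)$ is analytic in $(b^2,\delta)$, vanishes at the origin, and has linear part $\beta\delta-Jb^2$. Its zeros form a single curve $b^2=\beta\delta/J+O(\delta^2)$. Besides $b=0$, there are therefore two critical points for $\delta>0$, given by (17), and none for $\delta<0$. This proves Theorem 3.1. $\square$

**Remark 3.1.** The count can be checked against the Poincaré–Hopf theorem on $\mathbb T^3$, by which the signs of the Hessian determinants sum to zero. For $\delta>0$, the standard points contribute $-2$ and the points (17) contribute $-2$. The four vortices supply the missing $+4$.

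### 3.5. Proof of Theorem 3.2

Put $g=x_1+x_3$ and $\tilde g=x_2+x_4$. In the coordinates (12), $g$ is divisible by $s$ and $\tilde g$ by $t$. The nonzero components of $f$ are now
$$
f_{-2}=x_1,\quad f_{-1}=x_2,\quad f_0=f_2=f_4=g,\quad f_1=f_3=f_5=\tilde g,\quad f_6=x_3,\quad f_7=x_4 .
$$
Therefore
$$
W_2=\text{const}-\tfrac12\langle g,(G_0+G_2+G_4)g\rangle-\tfrac12\langle\tilde g,(G_0+G_1+G_3)\tilde g\rangle=\text{const}+s^2\alpha_1+t^2\alpha_2, \tag{22}
$$
with $\alpha_1,\alpha_2$ analytic in $(s,t,b)$.

On $F_1$ we may take $\theta=(-\varphi,0,\varphi,\pi)$ with $\varphi=\frac\pi2+s$. This gives
$$
W_2|_{F_1}=\text{const}-\tfrac12R(\varphi). \tag{23}
$$
The symmetry $\varphi_1\leftrightarrow\varphi_3$ exchanges $s$ with $t$, and $F_1$ with $F_3$. By (15), $\alpha_1(0)=\alpha_2(0)=2\alpha_*$.

Next we compute $W_3$ modulo $O(s^2+t^2)$. The cubic term in (14) is negligible, and so are the bonds between the sites $0,\dots,5$. Eight bonds remain, each contributing $-\langle w^1_i,w^1_j\rangle$. We evaluate them with (13).

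- The bonds $(-2,-1)$ and $(6,7)$ give $-E(\varphi_1)-E(\varphi_3)$.
- The bonds $(-1,0)$ and $(5,6)$ give $-E(\varphi_1)-2E(\varphi_2)-E(\varphi_3)$.
- The bonds $(-2,1)$ and $(3,6)$ give $-\langle G_0x_1,G_1\tilde g\rangle-\langle G_0x_3,G_3\tilde g\rangle$. This vanishes at $t=0$. It also vanishes at $s=0$, where $x_3=-x_1$ and $G_3=G_1$. So it is $O(st)$.
- The bonds $(-1,2)$ and $(4,7)$ give $O(st)$ in the same way.

Hence
$$
W_3=-2\big[E(\varphi_1)+E(\varphi_2)+E(\varphi_3)\big]+O(s^2+t^2). \tag{24}
$$
In particular $W_3|_{F_2}=-2E(\varphi)$, and $\nabla_{(s,t,b)}W_3(0)=2d_2(1,1,1)$.

#### 3.5.1. The three families

We apply Lemma 3.2 away from $\pm\Phi_{101}$. On $F_1$ and $F_3$ we take $l=2$ and use (23), (15) and $\alpha>0$. On $F_2$, formula (22) gives $\nabla W_2=0$, so we take $l=3$ and use Lemma 2.1(a).

In each case the restricted function is critical only at $\varphi=0,\pi$, and is nondegenerate there. Only the standard points survive.

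#### 3.5.2. The symmetric vortices

Again it suffices to treat $\Phi_{101}$. By $W_1=\Psi$, (22) and (24), the equations $\nabla\mathcal W=0$ near the origin are
$$
\begin{aligned}
(2m+o(1))\,tb+\delta\big[(2\alpha_*+o(1))\,s+O(t^2)\big]+\delta^2(d_2+o(1))&=0,\\
(2m+o(1))\,sb+\delta\big[(2\alpha_*+o(1))\,t+O(s^2)\big]+\delta^2(d_2+o(1))&=0,\\
(2m+o(1))\,st+\delta\,O(s^2+t^2)+\delta^2(d_2+o(1))&=0,
\end{aligned} \tag{25}
$$
where $o(1)$ refers to the limit $(s,t,b,\delta)\to0$.

We first show that $(s,t,b)=O(\delta)$ along any sequence of solutions that tends to the origin with $\delta\ne0$. By symmetry we may assume $|s|\ge|t|$.

Suppose that $|s/\delta|\to\infty$ along a subsequence. Dividing the third equation by $s$ gives $t=o(\delta)$. Dividing the second by $s$ then gives $b=o(\delta)$. The first now reads $\alpha_*\delta s=O(\delta^2)$, a contradiction. Thus $s,t=O(\delta)$. The third equation then bounds $|s/\delta|$ from below, and the second gives $b=O(\delta)$.

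Put $(s,t,b)=\delta(\hat s,\hat t,\hat b)$ and divide (25) by $\delta^2$. The resulting system is analytic, and at $\delta=0$ it is
$$
2m\hat t\hat b+2\alpha_*\hat s+d_2=0,\qquad 2m\hat s\hat b+2\alpha_*\hat t+d_2=0,\qquad 2m\hat s\hat t+d_2=0 .
$$
The last equation gives $\hat s\hat t<0$, so $\hat s\neq\hat t$. Subtracting the first two gives $\hat b=\alpha_*/m$, and then $\hat s+\hat t=-d_2/(2\alpha_*)$. There are thus exactly two roots, with $\hat s-\hat t=\pm\Delta$.

At both roots the Jacobian is
$$
8\det\begin{pmatrix}\alpha_*&\alpha_*&m\hat t\\ \alpha_*&\alpha_*&m\hat s\\ m\hat t&m\hat s&0\end{pmatrix}=-8\alpha_*m^2\Delta^2\ne0 .
$$
Each root therefore has a unique analytic continuation, and the bound $(s,t,b)=O(\delta)$ excludes any other solution. Formula (12) gives (18). This proves Theorem 3.2. $\square$

## 4. The sign conditions

It remains to prove Proposition 3.1. We work in the closed span $Y$ of the functions $\cos n\tau$, $n$ odd, which is invariant under $G$ and $G_0$. Let $Y_3\subset Y$ be the span of the harmonics $n\ge3$. We write $p,r$ for $p_\varphi,r_\varphi$, and a subscript $n$ denotes the coefficient of $\cos n\tau$.

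### 4.1. The spectrum of $L$

Differentiating $\operatorname{sn}''=-(1+k^2)\operatorname{sn}+2k^2\operatorname{sn}^3$ shows that the Lamé function $\operatorname{sn}'(\kappa\tau)$ is an eigenfunction of $L$, with eigenvalue $\lambda=3k^2\kappa^2$. By the Fourier series of $\operatorname{sn}$, it is proportional to the function $\psi\in Y$ with
$$
\psi_n=nq^{(n-1)/2}\frac{1-q}{1-q^n}\le nq^{(n-1)/2},\qquad\psi_1=1 .
$$
From (7) and $\kappa^2<1.4$ we get $48q\le\lambda\le2.1$.

We also have $\mu+3x^2\le\kappa^2(1+4k^2)<4.2$, so the quadratic form of $L$ is at most $-4.8$ on unit vectors of $Y_3$. By the min–max principle, every eigenvalue of $L|_Y$ other than $\lambda$ is at most $-4.8$. Hence, on $Y$,
$$
G=\frac{\langle\psi,\cdot\rangle\,\psi}{\lambda\|\psi\|^2}+G_\perp,\qquad-\frac1{4.8}\le G_\perp\le0. \tag{26}
$$

### 4.2. Positivity of $\nu$

We have $p_1=r_1=a_1$, $|p_n|\le na_n$ and $|r_n|\le n^2a_n$. The bounds of Section 2.1 give
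$$
\langle p,\psi\rangle\ge a_1\big(1-(1+q)\Sigma_2\big)\ge0.98a_1,\qquad \langle r,\psi\rangle\ge a_1\big(1-(1+q)\Sigma_3\big)\ge0.94a_1 .
$$
They also give $\|\psi\|^2\le1.02$ and $\|p\|\|r\|\le1.1a_1^2$. By (26),
$$
\nu(\varphi)\ge\Big(\frac{0.98\cdot0.94}{2.1\cdot1.02}-\frac{1.1}{4.8}\Big)a_1^2>0 .
$$

### 4.3. Positivity of $\alpha$

This is more delicate, because the leading parts of $G_0$ and $2G$ cancel at small energy. We start from an exact identity.

Since $-x''=\mu x+x^3$ and $Lx=2x^3$, we have $2G(-x'')=2\mu Gx+x$. Also $G_0(-x'')=\mu G_0x-x$. Adding these gives
$$
B(-x'')=\mu Bx .
$$
Write $p=x-\tilde p$ and $r=-x''-\tilde r$, so that $\tilde p,\tilde r\in Y_3$. Then
$$
\alpha(\varphi)=-\mu\langle x,Bx\rangle+\langle Bx,\mu\tilde p+\tilde r\rangle-\langle\tilde p,B\tilde r\rangle. \tag{27}
$$
With $N=(n-1)/2$, the finite cosine expansions of $\cos n\varphi/\cos\varphi$ and $\sin n\varphi/\sin\varphi$ give
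$$
\tilde p_n=4a_n\sum_{l=1}^N(-1)^{N-l}\sin^2l\varphi,\qquad \tilde r_n=4na_n\sum_{l=1}^N\sin^2l\varphi. \tag{28}
$$
Put $\sigma=\sin^2\varphi$. We estimate the three terms of (27) in turn.

**First term.** By (26),
$$
\langle x,Bx\rangle\le-\frac{a_1^2}{1-\mu}+\frac{2\|x\|^2}\lambda .
$$
Formulas (6) and (8) give $\|x\|^2\le(1+1.1q^2)a_1^2$ and $1-\mu\le24q(1-q+4.1q^2)$. Using $\lambda\ge48q$, we find
$$
\frac{2(1-\mu)\|x\|^2}{\lambda a_1^2}\le(1-q+4.1q^2)(1+1.1q^2)\le1-q+5.2q^2<1 .
$$
So $-\mu\langle x,Bx\rangle>0$.

**Second term.** Differentiating the oscillator equation in $\mu$ gives $Gx=-\partial_\mu x$. From (8) and (6),
$$
0<-\frac{d\mu}{dq}\le24\big((1+q)^{-2}+9.1q^2\big)<24,\qquad \frac{da_n}{dq}=\frac{na_n}{2q}\,\frac{1-q^n}{1+q^n}.
$$
For $n\ge3$ it follows that
$$
(Bx)_n\ge\Big(\frac n{24q}\,\frac{1-q^n}{1+q^n}-\frac18\Big)a_n\ge2.75\,a_n .
$$
By (28), all coefficients of $\mu\tilde p+\tilde r$ are nonnegative, and the one with $n=3$ is at least $12\sigma a_3$. Hence
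$$
\langle Bx,\mu\tilde p+\tilde r\rangle\ge33\,\sigma a_3^2 .
$$

**Third term.** For a unit vector $w\in Y_3$, (26) gives
$$
-\frac18-\frac2{4.8}\le\langle w,Bw\rangle\le\frac{2\Sigma_2}{48q}<0.02 .
$$
So the compression of $B$ to $Y_3$ has norm at most $0.55$.

By (28) and $\sin^2l\varphi\le l^2\sigma$,
$$
|\tilde p_n|\le\tfrac16n(n^2-1)\,\sigma a_n,\qquad|\tilde r_n|\le\tfrac16n^2(n^2-1)\,\sigma a_n .
$$
Since $a_n\le1.001\,q^{(n-3)/2}a_3$ for $n\geq3$, summing the squares gives $\|\tilde p\|\le4.1\,\sigma a_3$ and $\|\tilde r\|\le12.8\,\sigma a_3$. Hence
$$
|\langle\tilde p,B\tilde r\rangle|\le29\,\sigma^2a_3^2 .
$$

Inserting the three estimates in (27) and using $0\le\sigma\le1$, we conclude that
$$
\alpha(\varphi)\ge-\mu\langle x,Bx\rangle+(33-29\sigma)\,\sigma a_3^2>0 .
$$
This proves Proposition 3.1, and completes the proofs of all the theorems. $\square$

## 5. Conclusions and future directions

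We have classified the four-site multibreathers of $\mathscr H_{110}$ and $\mathscr H_{101}$ at small coupling and arbitrary energy. In both models the asymmetric vortices are destroyed, while each symmetric vortex splits into two branches. The crossings of the degenerate families thus behave differently from their regular points, and a linearized bifurcation equation does not decide them.

Several questions remain open. We have not studied the linear stability of the new solutions. We have not estimated how $\epsilon^*$ depends on $\gamma$, which is of particular interest for $\mathscr H_{101}$, where (18) is singular in the dNLS limit. Finally, Lemma 2.1 and Proposition 3.1 use the quartic potential. For other even potentials the corresponding signs may change with the energy, and so may the number of vortices.
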